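\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Mat}{\bbC^{m\times m}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Schoenberg's Theorem for Matrix-Valued Functions]{On Schoenberg's Theorem for Matrix-Valued Functions: A L\'evy--Khintchine Formula and Quasi-Analytic Rigidity}
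\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gesztesy and Pang showed that $F\colon\bbR^n\to\Mat$ is conditionally positive semidefinite precisely when its Hadamard exponentials $\exp_H(tF)$, $t>0$, are positive semidefinite. We complete their theorem with a L\'evy--Khintchine formula, with unique parameters, for all continuous such $F$, and we determine their possible diagonals. For the ordinary exponential we prove a sharp rigidity theorem. If $F$ is continuous, quasi-analytic at the origin, and all $\exp(tF)$ are positive semidefinite, then one unitary matrix diagonalizes all values of $F$. This fails in every regular Denjoy--Carleman class that is not quasi-analytic.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

A matrix can be exponentiated entry by entry or by its power series, so Schoenberg's theorem raises two questions for matrix-valued functions. This paper treats both. We begin with the definitions, which follow \cite{GP17}, and with three known theorems.

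\begin{definition}\label{d1.1}
Let $m,n\in\bbN$ and $F\colon\bbR^n\to\Mat$. \\[1mm]
$(i)$ $F$ is {\bf positive semidefinite} if
\begin{equation}\label{1.1}
\sum_{p,q=1}^N (c_p,F(x_p-x_q)c_q)\geq0
\end{equation}
for all $N\in\bbN$, $x_p\in\bbR^n$, and $c_p\in\bbC^m$. $($This implies $F(-x)=F(x)^*$.$)$ \\[1mm]
$(ii)$ $F$ is {\bf conditionally positive semidefinite} if $F(-x)=F(x)^*$ for all $x$, and \eqref{1.1} holds whenever $\sum_{p=1}^N\sum_{j=1}^m c_{p,j}=0$. \\[1mm]
$(iii)$ The {\bf Hadamard product} and {\bf Hadamard exponential} are given by $(X\circ_H Y)_{j,k}=X_{j,k}Y_{j,k}$ and $\exp_H(X)_{j,k}=\exp(X_{j,k})$. \\[1mm]
$(iv)$ A bounded operator $T$ in $L^2(\bbR^n,\Mat)$ is {\bf positivity preserving} if $f(x)\geq0$ a.e.\ implies $(Tf)(x)\geq0$ a.e., in the sense of quadratic forms.
\end{definition}

We write $\tau(y)=y/(1+|y|^2)$. A {\it L\'evy measure} is a nonnegative Borel measure $\nu$ on $\bbR^n\setminus\{0\}$ with $\int\min(1,|y|^2)\,d\nu<\infty$.

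\begin{theorem}[{\cite{Sc38}, \cite[Theorems~XIII.52, XIII.53]{RS78}, \cite[Theorem~8.1]{Sa99}}]\label{t1.2}
For $\psi\in C(\bbR^n)$, items $(i)$--$(iv)$ are equivalent: \\[1mm]
$(i)$ For all $t>0$, $e^{t\psi}$ is bounded and $f\mapsto(f^\wedge e^{t\psi})^\vee$ is positivity preserving. \\[1mm]
$(ii)$ For all $t>0$, $e^{t\psi}$ is positive semidefinite. \\[1mm]
$(iii)$ $\psi$ is conditionally positive semidefinite. \\[1mm]
$(iv)$ $\psi(0)\in\bbR$, and there are $b\in\bbR^n$, $0\leq A=A^\top\in\bbR^{n\times n}$, and a L\'evy measure $\nu$ with
\begin{equation}
\psi(x)=\psi(0)+i\,b\cdot x-\tfrac12\,x\cdot Ax+\int\big[e^{ix\cdot y}-1-i\,x\cdot\tau(y)\big]\,d\nu(y).
\end{equation}
The {\bf L\'evy triple} $(b,A,\nu)$ is uniquely determined by $\psi$.
\end{theorem}

\begin{theorem}[{Gesztesy and Pang \cite[Theorems~4.9, 4.11, 4.15]{GP17}}]\label{t1.3}
${}$ \\[1mm]
$(i)$ $F\colon\bbR^n\to\Mat$ is conditionally positive semidefinite if and only if $\exp_H(tF)$ is positive semidefinite for all $t>0$. \\[1mm]
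$(ii)$ Let $F$ be continuous, with all $\Re F_{j,k}$ bounded above, and put $T_tf=(f^\wedge\exp_H(tF))^\vee$. Then the conditions in $(i)$ hold if and only if each $T_t$ extends boundedly to $L^1(\bbR^n,\Mat)$ and $\tr((T_tf)(0))\geq0$ for all $0\leq f\in C_0^\infty(\bbR^n,\Mat)$. If they hold and $m\geq2$, no $T_t$ is positivity preserving.
\end{theorem}

\begin{theorem}[{Berberian \cite{Be66}, see \cite[Lemma~2.5, Theorem~4.3]{GP17}}]\label{t1.4}
For $\Phi\in C(\bbR^n,\Mat)$, items $(i)$--$(iii)$ are equivalent: \\[1mm]
$(i)$ $\Phi$ is positive semidefinite. \\[1mm]
$(ii)$ $(c,\Phi(\cdot)c)$ is positive semidefinite for every $c\in\bbC^m$. \\[1mm]
$(iii)$ $\Phi(x)=\wti\mu(x):=\int e^{ix\cdot y}\,d\mu(y)$ for a finite nonnegative $\Mat$-valued measure $\mu$.
\end{theorem}

Theorem \ref{t1.3} contains no analog of Theorem \ref{t1.2}\,$(iv)$, and such an analog was explicitly left open in \cite[Sect.~1]{GP17}. It also says nothing about the ordinary exponential.

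For the Hadamard exponential we prove the following in Theorems \ref{t4.1} and \ref{t4.2}: \\[1mm]
\indent$\bullet$ All four items of Theorem \ref{t1.2} have equivalent matrix-valued versions, with no a priori bound on $F$. The L\'evy--Khintchine formula is \eqref{2.3}. Its parameters are unique, and they are coupled by one inequality, \eqref{2.2}, which is automatic for $m=1$. Positivity preservation is recovered by letting the multiplier act through $\circ_H$. \\[1mm]
\indent$\bullet$ An explicit condition on the L\'evy triples of $\psi_1,\dots,\psi_m$ decides whether these functions form the diagonal of a conditionally positive semidefinite $F$.

\smallskip

For the ordinary exponential we prove the following in Theorems \ref{t4.5} and \ref{t4.6}: \\[1mm]
\indent$\bullet$ Let $F$ be continuous, smooth near $0$, and suppose $\|\partial^\alpha F(0)\|\leq D^{|\alpha|+1}M_{|\alpha|}$, where $M_p/p!$ is logarithmically convex and $\sum_pM_{p-1}/M_p=\infty$. Then all $\exp(tF)$ are positive semidefinite if and only if $F=U\diag(\psi_1,\dots,\psi_m)U^*$, with $U$ a constant unitary matrix and $\psi_j$ as in Theorem \ref{t1.2}. There is a corresponding theorem for integer powers. \\[1mm]
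\indent$\bullet$ The divergence condition is sharp for all $m\geq2$ and $n\geq1$. Whenever the series converges, there is such an $F$ whose values generate the full matrix algebra.

\smallskip

The closest earlier work known to us is the following. D\"orr and Schlather \cite{DS21} identified the negatives of the real conditionally positive semidefinite $F$ with $F(0)_{j,j}=0$ as the pseudo-variograms of geostatistics. They described these through non-stationary positive semidefinite kernels, in a non-unique way \cite{DS21}, \cite{DS22}. The formula in \cite[Corollary~2.3]{GP17a} concerns a different class, in which each entry of $F$ satisfies Theorem \ref{t1.2} separately. For weaker notions of conditional positivity see \cite[Ch.~II]{GV64}. Holevo \cite{Ho93} proved a noncommutative L\'evy--Khintchine formula for the convolution semigroups of quantum measurement theory. Up to normalization, the semigroups in Theorem \ref{t4.1} are of that kind, so his work anticipates the general shape of \eqref{2.3}. Our contribution here is the one-to-one parametrization of the class in Definition \ref{d1.1}\,$(ii)$, derived directly from the scalar theorem.

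That positivity of powers can force commutativity was recently observed for linear pencils. Bhowmik, Chatterjee, and Putinar \cite[Lemma~7.1]{BCP26} showed that real matrices $A_1,A_2\geq0$ commute if $\sum_{j=0}^kA_1^jA_2A_1^{k-j}\geq0$ for all $k$. Damase and Khare \cite{DK26} obtained commutation theorems for operators from monotonicity properties of functions such as $t\mapsto e^{-\beta(H_0+tH_1)}$. These results need less positivity than ours and are not contained in them. Our theorems allow arbitrary nonlinear dependence on $x$, do not require a Laplace transform to exist, and locate the exact regularity at which rigidity ends. We know of no earlier result of this kind.

Section \ref{s2} develops the integral representation. Section \ref{s3} studies convolution powers of matrix-valued measures and contains the main step toward rigidity, Proposition \ref{p3.2}. The principal results are stated and proved in Section \ref{s4}, and Appendix \ref{sA} gives the example showing sharpness.

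We close with notation. The scalar product $(\cdot,\cdot)$ is linear in its second argument, while $x\cdot y=\sum_lx_ly_l$ is bilinear, also on $\bbC^n$. Matrices carry the operator norm. We denote the standard basis of $\bbC^m$ by $e_1,\dots,e_m$, the identity matrix by $I$, and the matrix with all entries $1$ by $J$. We put
\[
\cZ=\{v\in\bbC^m\,|\,v_1+\dots+v_m=0\}.
\]
The unitary Fourier transform, with kernel $(2\pi)^{-n/2}e^{-ix\cdot y}$, is $f\mapsto f^\wedge$, and $f\mapsto f^\vee$ is its inverse. A nonnegative matrix-valued measure is always written as $W\sigma$. Here the scalar measure $\sigma$ is its trace, and the density satisfies $W(y)\geq0$ and $\tr W(y)=1$, so that $\|W(y)\|\leq1$.

\section{Integral Representations of Matrix-Valued Conditionally Positive Semidefinite Functions}\label{s2}

This preparatory section introduces the parameters of the L\'evy--Khintchine formula.

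\begin{definition}\label{d2.1}
$(i)$ A {\bf L\'evy datum} $(C,\beta,A,W\sigma)$ consists of $C=C^*\in\Mat$, vectors $\beta_1\in\bbR^n$ and $\beta_2,\dots,\beta_m\in\bbC^n$, a matrix $0\leq A=A^\top\in\bbR^{n\times n}$, and a nonnegative matrix-valued measure $W\sigma$ such that $\sigma$ is a L\'evy measure and
\begin{equation}\label{2.1}
\int(v,Wv)\,d\sigma<\infty,\quad v\in\cZ.
\end{equation}
$(ii)$ The datum is {\bf admissible} if for all $v\in\cZ$ and $w\in\bbC^n$,
\begin{equation}\label{2.2}
\gq(v,w):=(w,Aw)+2\Re\sum_{j=1}^m\ol{v_j}\,(\beta_j\cdot w)+(v,Cv)-\int(v,Wv)\,d\sigma\geq0.
\end{equation}
$(iii)$ The function {\bf represented} by a L\'evy datum is
\begin{align}\label{2.3}
\begin{split}
F(x)_{j,k}&=C_{j,k}+i\big(\beta_j+\ol{\beta_k}\big)\cdot x-\tfrac12\,x\cdot Ax\\
&\quad+\int\big[(e^{ix\cdot y}-1)W_{j,k}(y)-i\,x\cdot\tau(y)\,W_{1,1}(y)\big]\,d\sigma(y).
\end{split}
\end{align}
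\end{definition}

Thus admissibility is the nonnegativity of a single self-adjoint matrix of size $n+m-1$.

\begin{lemma}\label{l2.2}
$(i)$ If $\sigma$ is a L\'evy measure and \eqref{2.1} holds, then
\begin{equation}\label{2.4}
\int\min(1,|y|)\,|W_{j,k}-W_{1,1}|\,d\sigma<\infty,\quad 1\leq j,k\leq m.
\end{equation}
$(ii)$ For every L\'evy datum, the integral in \eqref{2.3} converges absolutely, $F$ is continuous, and $F(-x)=F(x)^*$. Moreover, $F$ determines the datum.
\end{lemma}
\begin{proof}
$(i)$ Put $h_j=W^{1/2}e_j$. Then $W_{j,k}=(h_j,h_k)$ and $\|h_j\|\leq1$, so
\[
|W_{j,k}-W_{1,1}|\leq\|h_j-h_1\|+\|h_k-h_1\|.
\]
The right-hand side is in $L^2(\sigma)$ by \eqref{2.1}. So is $\min(1,|y|)$, and \eqref{2.4} follows.

$(ii)$ The integrand in \eqref{2.3} equals
\begin{equation}\label{2.5}
\big[e^{ix\cdot y}-1-i\,x\cdot\tau(y)\big]W_{j,k}+i\,x\cdot\tau(y)\,(W_{j,k}-W_{1,1}).
\end{equation}
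Convergence and continuity follow from \eqref{2.4} and dominated convergence, and the symmetry is read off from \eqref{2.3}. By \eqref{2.5}, for $c\in\bbC^m$ the function $(c,F(\cdot)c)$ has a L\'evy triple with last two components $|\sum_jc_j|^2A$ and $(c,Wc)\sigma$. Hence $F$ determines $A$ and $W\sigma$. Since $C=F(0)$, it also determines all $\beta_j+\ol{\beta_k}$. As $\beta_1$ is real, it determines all $\beta_j$.
\end{proof}

\begin{lemma}\label{l2.3}
Every continuous conditionally positive semidefinite $F\colon\bbR^n\to\Mat$ is represented by a L\'evy datum.
\end{lemma}
\begin{proof}
For $c\in\bbC^m$ put $\psi_c=(c,F(\cdot)c)$. Taking all $c_p$ in \eqref{1.1} to be multiples of $c$ shows that $\psi_c$ is conditionally positive semidefinite, and that it is positive semidefinite if $c\in\cZ$.

Choose $u_1,\dots,u_{m^2}\in\bbC^m$ such that the $u_lu_l^*$ form a basis of the real space of self-adjoint matrices. Let $S_l=S_l^*$ be the dual basis for the pairing $\tr(XY)$. Then $X=\sum_l(u_l,Xu_l)S_l$ for all $X\in\Mat$. Let $(b_l,A_l,\nu_l)$ be the triple of $\psi_{u_l}$, and put
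\[
L(x)=\sum_l(b_l\cdot x)S_l,\quad Q(x)=\sum_l(x\cdot A_lx)S_l,\quad\nu=\sum_l\nu_l,\quad V=\sum_l\frac{d\nu_l}{d\nu}S_l.
\]
Then $V$ is bounded and
\begin{equation}\label{2.6}
F(x)=F(0)+iL(x)-\tfrac12Q(x)+\int\big[e^{ix\cdot y}-1-i\,x\cdot\tau(y)\big]V(y)\,d\nu(y).
\end{equation}

Fix $c$ and split the real numbers $(c,S_lc)$ as $\lambda_l^+-\lambda_l^-$ with $\lambda_l^\pm\geq0$. Then
\[
\psi_c+\sum_l\lambda_l^-\psi_{u_l}=\sum_l\lambda_l^+\psi_{u_l}.
\]
By uniqueness of L\'evy triples, the triple of $\psi_c$ is given by the linear form $(c,L(x)c)$, the quadratic form $(c,Q(x)c)$, and the measure $(c,Vc)\nu$. In particular, $Q(x)\geq0$. Using a countable dense set of $c$, we also get $V\geq0$ $\nu$-a.e. Hence $V\nu=W\sigma$, where $\sigma=(\tr V)\nu$ is a L\'evy measure.

Let $v\in\cZ$. By Theorem \ref{t1.4}, $\psi_v(x)=\psi_v(0)+\int(e^{ix\cdot y}-1)\,d\rho$ for a finite measure $\rho\geq0$ on $\bbR^n\setminus\{0\}$. So the triple of $\psi_v$ is $(\int\tau\,d\rho,0,\rho)$. This gives \eqref{2.1}, as well as
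\begin{equation}\label{2.7}
(v,Q(x)v)=0,\quad(v,L(x)v)=\int x\cdot\tau(y)\,(v,Wv)\,d\sigma.
\end{equation}
Since $Q(x)\geq0$, it annihilates $\cZ$. Being self-adjoint, it is then a multiple of $J$. Thus $Q(x)=(x\cdot Ax)J$, with $A$ taken from the triple of $F_{1,1}$.

By \eqref{2.4} we may define the self-adjoint matrix
\[
L'(x)=L(x)-\int x\cdot\tau(y)\,(W-W_{1,1}J)\,d\sigma,
\]
which is linear in $x$. By \eqref{2.7} and polarization, $(e_j-e_1,L'(x)(e_k-e_1))=0$. That is, $L'_{j,k}=L'_{j,1}+L'_{1,k}-L'_{1,1}$. Define $\beta_j$ by $\beta_j\cdot x=L'(x)_{j,1}-\frac12L'(x)_{1,1}$. Then $\beta_1$ is real and $L'(x)_{j,k}=(\beta_j+\ol{\beta_k})\cdot x$. In view of \eqref{2.5}, equation \eqref{2.6} is \eqref{2.3} with $C=F(0)$.
\end{proof}

\begin{lemma}\label{l2.4}
The function represented by a L\'evy datum is conditionally positive semidefinite if and only if the datum is admissible.
\end{lemma}
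\begin{proof}
Let $x_p\in\bbR^n$ and $c_p\in\bbC^m$, put $a_p=\sum_jc_{p,j}$, and assume $\sum_pa_p=0$. Introduce
\begin{equation}\label{2.8}
g(y)=\sum_pe^{-ix_p\cdot y}c_p,\quad v=g(0)\in\cZ,\quad w=\nabla\Big(\sum_jg_j\Big)(0)=-i\sum_pa_px_p.
\end{equation}
We insert the terms of \eqref{2.3} into \eqref{1.1} one at a time and use $\sum_pa_p=0$. The constant term gives $(v,Cv)$. The term $i\beta_j\cdot x$ gives $\sum_j\ol{v_j}(\beta_j\cdot w)$, and $i\ol{\beta_k}\cdot x$ gives the complex conjugate of this. The quadratic term gives $(w,Aw)$. Under the integral, the term containing $\tau$ gives $0$, and the other gives $(g,Wg)-(v,Wv)$. By \eqref{2.1}, the measure $(g,Wg)\sigma$ is therefore finite, and
\begin{equation}\label{2.9}
\sum_{p,q}(c_p,F(x_p-x_q)c_q)=\gq(v,w)+\int(g,Wg)\,d\sigma.
\end{equation}
Hence admissibility is sufficient.

For the converse, fix $v\in\cZ$ and $w\in\bbC^n$. The trigonometric polynomial $g(y)=v+\sum_lw_l\sin(y_l)\,e_1$ yields this pair $(v,w)$ in \eqref{2.8}. Since $\sum_jg_j(0)=0$, so does $\cos^k(\xi\cdot y)g(y)$ for all $\xi\in\bbR^n$ and $k\in\bbN$. With the finite measure $\rho=(g,Wg)\sigma$, \eqref{2.9} gives
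\begin{equation}\label{2.10}
0\leq\gq(v,w)+\int\cos^{2k}(\xi\cdot y)\,d\rho(y).
\end{equation}
For $y\neq0$, the set of $\xi$ with $\xi\cdot y\in\pi\bbZ$ has Lebesgue measure zero. By Fubini's theorem there is a $\xi$ with $\rho(\{y\,|\,\xi\cdot y\in\pi\bbZ\})=0$. For this $\xi$ the integral in \eqref{2.10} tends to $0$ as $k\to\infty$.
\end{proof}

\section{Preliminaries on Convolution Powers and Quasi-Analytic Classes}\label{s3}

Let $\mu=W\sigma$ be a finite nonnegative $\Mat$-valued measure on $\bbR^n$. Its convolution powers are
\begin{equation}\label{3.1}
\mu^{*k}(E)=\int\chi_E(y_1+\dots+y_k)\,W(y_1)\cdots W(y_k)\,d\sigma(y_1)\cdots d\sigma(y_k),
\end{equation}
and they satisfy $\wti{\mu^{*k}}=(\wti\mu)^k$. Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, nondecreasing, and subadditive, and suppose that
\begin{equation}\label{3.2}
\lim_{s\to\infty}\frac{\omega(s)}{\ln s}=\infty,\quad\int_1^\infty\frac{\omega(s)}{s^2}\,ds=\infty,\quad K:=\int e^{\omega(|y|)}\,d\sigma<\infty.
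\end{equation}
Then all moments $Y_\alpha=\int y^\alpha\,d\mu$ exist and are self-adjoint. The Laplace transform of $\mu$ need not exist, so we truncate it, as is customary in the theory of large deviations:
\begin{equation}
L_{R,k}(\theta)=\int_{|y|\leq R}e^{\theta\cdot y}\,d\mu^{*k}(y),\quad L_R=L_{R,1},\quad\theta\in\bbR^n,\;R>0.
\end{equation}

\begin{lemma}\label{l3.1}
Assume \eqref{3.2} and $|\theta|\leq\min(1,\omega(R)/(4R))$. Then $\|L_R(\theta)\|\leq K$, and
\begin{align}
\big\|L_{R,k}(\theta)-L_R(\theta)^k\big\|&\leq K^ke^{-\omega(R)/2},\quad k\in\bbN,\label{3.4}\\
\bigg\|L_R(\theta)-\sum_{|\alpha|\leq p}\frac{\theta^\alpha}{\alpha!}Y_\alpha\bigg\|&\leq C_p\big(|\theta|^{p+1}+e^{-\omega(R)/2}\big),\quad p\geq0,\label{3.5}
\end{align}
with $C_p$ independent of $R$ and $\theta$.
\end{lemma}
\begin{proof}
For $0<s\leq R$ one has $\omega(R)\leq\lceil R/s\rceil\omega(s)\leq2R\omega(s)/s$. Hence
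\begin{equation}\label{3.6}
|\theta\cdot y|\leq\omega(|y|)/2,\quad|y|\leq R,
\end{equation}
which gives the first assertion.

Put $z=y_1+\dots+y_k$ and $\Omega=\sum_l\omega(|y_l|)\geq\omega(|z|)$. The two matrices in \eqref{3.4} are the integrals of $e^{\theta\cdot z}W(y_1)\cdots W(y_k)$ over $\{|z|\leq R\}$ and over $\{\max_l|y_l|\leq R\}$. On each of these sets, \eqref{3.6} gives $\theta\cdot z\leq\Omega/2$. On the complement of each, $\Omega\geq\omega(R)$. On their symmetric difference the integrand therefore has norm at most $e^{\Omega}e^{-\omega(R)/2}$, and integration gives \eqref{3.4}.

By Taylor's formula and \eqref{3.6}, the left-hand side of \eqref{3.5} is at most
\[
|\theta|^{p+1}\int_{|y|\leq R}|y|^{p+1}e^{\omega(|y|)/2}\,d\sigma+\int_{|y|>R}(1+|y|)^p\,d\sigma.
\]
So one can take $C_p=\int(1+|y|)^{p+1}e^{\omega(|y|)/2}\,d\sigma$, which is finite by \eqref{3.2}.
\end{proof}

The next proof uses an approximate form of Olson's observation \cite{Ol71} that an inequality between all powers of two nonnegative matrices orders their spectral projections.

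\begin{proposition}\label{p3.2}
Assume \eqref{3.2}, and suppose that $\mu^{*k}$ is nonnegative for all $k\in\bbN$. If some $Y_\alpha$ is not a multiple of $I$, then there is an orthogonal projection $\Pi\neq0,I$ that commutes with every $Y_\alpha$.
\end{proposition}
\begin{proof}
{\it Step 1: A spectral gap.} Let $d\geq0$ be the least order $|\alpha|$ of a moment that is not a multiple of $I$. Define a real polynomial $\varphi$ and a self-adjoint matrix polynomial $\Lambda$ by
\[
\varphi(\theta)I=\sum_{|\alpha|<d}\frac{\theta^\alpha}{\alpha!}Y_\alpha,\quad\Lambda(u)=\sum_{|\alpha|=d}\frac{u^\alpha}{\alpha!}Y_\alpha.
\]
Since monomials are linearly independent, there is $u_0\in\bbR^n$ such that $\Lambda(u_0)$ is not a multiple of $I$. Hence there are $a\in\bbR$, $\eta>0$, and a closed ball $\cU$ of positive radius centered at $u_0$ with the following property. For $u\in\cU$, $\Lambda(u)$ has eigenvalues on both sides of $[a-2\eta,a+2\eta]$ and none in this interval.

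As the integral in \eqref{3.2} diverges, the set of $R>2$ with $\omega(R)\geq R/(\ln R)^2$ is unbounded. From now on $R$ is large and tends to infinity within this set. We put
\begin{equation}\label{3.7}
r=R^{-1/(4d+4)},\quad k=\big\lceil R^{1/2}\big\rceil,\quad\text{so that}\quad r^d\geq R^{-1/4},\quad kr^d\geq R^{1/4}.
\end{equation}
All estimates below are uniform on $\cU$, and $O(R^{-\infty})$ means $O(R^{-s})$ for every $s>0$.

Lemma \ref{l3.1} applies to $\theta=ru$, $u\in\cU$, and gives
\[
0\leq L_R(ru)=\varphi(ru)I+r^d\Lambda(u)+O(r^{d+1}).
\]
Let $\ell(u)=\varphi(ru)+ar^d$. By the min-max principle, $L_R(ru)$ has eigenvalues on both sides of $[\ell(u)-\eta r^d,\ell(u)+\eta r^d]$ and none in this interval. Let $\Pi_R(u)\neq0,I$ be its spectral projection for the eigenvalues above the interval.

As $R\to\infty$, $\ell(u)$ tends uniformly to a constant $\ell_0>0$. Indeed, if $d=0$, then $\ell_0=a$, and $\Lambda=Y_0\geq0$ has an eigenvalue below $a$. If $d\geq1$, then $\ell_0I=\mu(\bbR^n)$, and $\mu\neq0$. We may thus assume $\ell_0/2\leq\ell(u)\leq2\ell_0$.

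{\it Step 2: The projection is almost constant.} Let $u,u'\in\cU$ with $|u-u'|\leq1/R$. Then $e^{ru'\cdot y}\leq3e^{ru\cdot y}$ for $|y|\leq R$. Since $\mu^{*k}$ is nonnegative, $L_{R,k}(ru')\leq3L_{R,k}(ru)$. By \eqref{3.4},
\begin{equation}\label{3.8}
L_R(ru')^k\leq3L_R(ru)^k+4K^ke^{-\omega(R)/2}I.
\end{equation}
Moreover, $|\ell(u)-\ell(u')|=O(1/R)$, which is at most $\eta r^d$ for large $R$. So the eigenvalues of $L_R(ru')$ on $\ran\Pi_R(u')$ are at least $\ell(u)$. Those of $L_R(ru)$ on $\ker\Pi_R(u)$ lie in $[0,\ell(u)-\eta r^d]$. We evaluate \eqref{3.8} at a unit vector $v\in\ker\Pi_R(u)$ and divide by $\ell(u)^k$ to obtain
\begin{equation}
\|\Pi_R(u')v\|^2\leq3\exp\big(-\eta kr^d/(2\ell_0)\big)+4(2K/\ell_0)^ke^{-\omega(R)/2}.
\end{equation}
Both terms are $O(R^{-\infty})$, by \eqref{3.7} and $\omega(R)\geq R/(\ln R)^2$. Thus $\Pi_R(u')(I-\Pi_R(u))=O(R^{-\infty})$. Exchanging $u$ and $u'$ and taking adjoints gives $(I-\Pi_R(u'))\Pi_R(u)=O(R^{-\infty})$. The difference of these two products is $\Pi_R(u')-\Pi_R(u)$.

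Every point of $\cU$ is reached from $u_0$ in $O(R)$ steps of length at most $1/R$ within $\cU$. Therefore
\begin{equation}\label{3.10}
\sup_{u\in\cU}\|\Pi_R(u)-\Pi_R(u_0)\|=O(R^{-\infty}).
\end{equation}

{\it Step 3: Passing to the moments.} The projection $\Pi_R(u)$ commutes with $L_R(ru)$, and $\|L_R(ru)\|\leq K$. By \eqref{3.10}, the commutator $[\Pi_R(u_0),L_R(ru)]$ is $O(R^{-\infty})$. Fix $p\geq0$. Since $r$ is a fixed negative power of $R$, \eqref{3.5} yields
\[
\sup_{u\in\cU}\bigg\|\sum_{|\alpha|\leq p}\frac{r^{|\alpha|}u^\alpha}{\alpha!}\,[\Pi_R(u_0),Y_\alpha]\bigg\|=O(r^{p+1}).
\]
On the finite-dimensional space of matrix polynomials of degree at most $p$, the supremum over $\cU$ is a norm, so it controls each coefficient. For $|\alpha|=p$ this gives $[\Pi_R(u_0),Y_\alpha]=O(r)\to0$. As $p$ is arbitrary, any limit point $\Pi$ of $\Pi_R(u_0)$ commutes with all moments. It is an orthogonal projection with $1\leq\tr\Pi\leq m-1$.
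\end{proof}

We now derive \eqref{3.2} from a condition on derivatives at a single point.

\begin{definition}\label{d3.3}
$(i)$ A sequence $M=\{M_p\}_{p\geq0}$ of positive numbers is {\bf regular} if $M_0=1$ and $\kappa_p:=M_p/p!$ satisfies $\kappa_p^2\leq\kappa_{p-1}\kappa_{p+1}$, $p\in\bbN$. It is {\bf quasi-analytic} if $\sum_{p\geq1}M_{p-1}/M_p=\infty$. \\[1mm]
$(ii)$ A function $F\colon\bbR^n\to\Mat$ is {\bf of class $M$ at the origin} if it is $C^\infty$ near $0$ and, for some $D>0$, $\|\partial^\alpha F(0)\|\leq D^{|\alpha|+1}M_{|\alpha|}$ for all $\alpha$.
\end{definition}

A regular sequence $M$ is itself logarithmically convex, and
\begin{equation}\label{3.11}
\kappa_p\kappa_q\leq\kappa_{p+q},\quad M_pM_q\leq M_{p+q}.
\end{equation}

\begin{theorem}[{Denjoy and Carleman, see \cite[Theorems~19.10, 19.11]{Ru87}}]\label{t3.4}
Let $M$ be logarithmically convex with $M_0=1$, and put $E(s)=\sum_ps^p/M_p$. Let $C\{M\}$ be the set of $f\in C^\infty(\bbR)$ with $\|f^{(p)}\|_\infty\leq D^{p+1}M_p$ for some $D$ and all $p$. Then items $(i)$--$(iv)$ are equivalent: \\[1mm]
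$(i)$ $\sum_pM_{p-1}/M_p=\infty$. \\[1mm]
$(ii)$ $\int_1^\infty s^{-2}\ln E(s)\,ds=\infty$. \\[1mm]
$(iii)$ If $f\in C\{M\}$ and $f^{(p)}(0)=0$ for all $p\geq0$, then $f=0$. \\[1mm]
$(iv)$ $C\{M\}$ contains no nonzero function of compact support.
\end{theorem}

\begin{lemma}\label{l3.5}
Let $M$ be regular and quasi-analytic. Let $\mu=W\sigma$ be finite and nonnegative, with $\wti\mu$ of class $M$ at the origin. \\[1mm]
$(i)$ There is a continuous, nondecreasing, subadditive $\omega\geq0$ satisfying \eqref{3.2}. \\[1mm]
$(ii)$ If $h\in L^\infty(\sigma)$ and $\int y^\alpha h\,d\sigma=0$ for all $\alpha$, then $h=0$ $\sigma$-a.e.
\end{lemma}
\begin{proof}
The function $\wti\sigma=\tr\wti\mu$ is smooth near $0$. Hence $\sigma$ has moments of all orders, and $\int|y|^{2q}\,d\sigma=((-\Delta)^q\wti\sigma)(0)$ (see \cite[Proposition~2.5]{Sa99}). After enlarging $D$,
\begin{equation}\label{3.12}
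\int|y|^p\,d\sigma\leq D^{p+1}M_p\quad\text{for even }p.
\end{equation}

$(i)$ The function $E$ is entire because $\kappa_p\geq\kappa_1^p$. By \eqref{3.11},
\[
E(s+s')=\sum_{p,q\geq0}\frac{s^p(s')^q}{p!\,q!\,\kappa_{p+q}}\leq E(s)E(s'),\quad s,s'\geq0.
\]
Hence $\omega(s)=\frac12\ln E(s/(2D))$ is nonnegative, continuous, increasing, and subadditive. The first condition in \eqref{3.2} holds since $E(s)\geq s^p/M_p$ for every $p$, and the second holds by Theorem \ref{t3.4}.

Let $E_{\rm ev}$ be the even part of $E$. From $M_{p+1}\geq M_1M_p$ we get $E(s)\leq(1+s/M_1)E_{\rm ev}(s)$. For $s=|y|/(2D)$, both factors on the right are $\sigma$-integrable by \eqref{3.12}. The Cauchy--Schwarz inequality now gives $K<\infty$.

$(ii)$ For even $p$ use $M_p\leq M_{p+1}/M_1$. For odd $p$ use $|y|^p\leq1+|y|^{p+1}$ and $1\leq M_{p+1}/M_1^{p+1}$. Then \eqref{3.12} gives $\int|y|^p\,d\sigma\leq D_1^{p+1}M_p'$ for some $D_1$ and all $p$, where $M_p'=M_{p+1}/M_1$. The sequence $M'$ satisfies the hypotheses and item $(i)$ of Theorem \ref{t3.4}. For $|u|=1$, the function $s\mapsto\int e^{isu\cdot y}h\,d\sigma$ belongs to $C\{M'\}$, and all its derivatives vanish at $0$. So it vanishes identically. Thus $h\sigma$ has Fourier transform zero.
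\end{proof}

\section{Positive Semidefinite Hadamard and Ordinary Exponentials}\label{s4}

This section contains the principal results. The first is the full matrix-valued version of Theorem \ref{t1.2}.

\begin{theorem}\label{t4.1}
For $F\in C(\bbR^n,\Mat)$, items $(i)$--$(iv)$ are equivalent: \\[1mm]
$(i)$ For all $t>0$, $\exp_H(tF)$ is bounded, and the operator
\begin{equation}
S_tf=\big(f^\wedge\circ_H\exp_H(tF)\big)^\vee
\end{equation}
is positivity preserving in $L^2(\bbR^n,\Mat)$. \\[1mm]
$(ii)$ For all $t>0$, $\exp_H(tF)$ is positive semidefinite. \\[1mm]
$(iii)$ $F$ is conditionally positive semidefinite. \\[1mm]
$(iv)$ $F$ is given by \eqref{2.3} for an admissible L\'evy datum. \\[1mm]
When these hold, the datum is unique, $\{S_t\}_{t\geq0}$ is a strongly continuous semigroup, and for some $D>0$,
\begin{equation}\label{4.2}
\|F(x)-F(x)_{1,1}J\|\leq D(1+|x|),\quad x\in\bbR^n.
\end{equation}
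\end{theorem}
\begin{proof}
Items $(ii)$ and $(iii)$ are equivalent by Theorem \ref{t1.3}\,$(i)$. Items $(iii)$ and $(iv)$ are equivalent by Lemmas \ref{l2.3} and \ref{l2.4}, and uniqueness is part of Lemma \ref{l2.2}.

Assume $(ii)$. By Theorem \ref{t1.4}, $\exp_H(tF)=\wti{\mu_t}$ with $\mu_t=W_t\sigma_t$ finite and nonnegative. So $\exp_H(tF)$ is bounded, and
\[
(S_tf)(x)=\int f(x+y)\circ_HW_t(y)\,d\sigma_t(y)\quad\text{for a.e. }x.
\]
Schur's product theorem gives $(i)$.

Assume $(i)$. Fix $t>0$ and $c\in\bbC^m$, and let $g=(c,\exp_H(tF)c)$. For $0\leq h\in L^2(\bbR^n)$,
\[
(h^\wedge g)^\vee=(c,S_t(hJ)c)\geq0.
\]
A bounded continuous scalar function whose Fourier multiplier is positivity preserving is positive semidefinite (\cite[Theorem~4.1]{GP17} with $m=1$). Thus $g$ is positive semidefinite, and Theorem \ref{t1.4} gives $(ii)$.

The $2\times2$ principal minors in $(ii)$ show that $\Re F(x)_{j,k}\leq\max_lF(0)_{l,l}$. Since $S_t$ multiplies $f_{j,k}^\wedge$ by $\exp(tF_{j,k})$, it is a semigroup, and it is strongly continuous by dominated convergence. Finally, by \eqref{2.3}, $F_{j,k}-F_{1,1}$ is the sum of an affine function and $\int(e^{ix\cdot y}-1)(W_{j,k}-W_{1,1})\,d\sigma$. So \eqref{4.2} follows from \eqref{2.4} and $|e^{ix\cdot y}-1|\leq(2+|x|)\min(1,|y|)$.
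\end{proof}

The formula shows exactly how far the diagonal entries of $F$ can differ from one another.

\begin{theorem}\label{t4.2}
Let $\psi_1,\dots,\psi_m\in C(\bbR^n)$ be conditionally positive semidefinite, with L\'evy triples $(b_j,A_j,\nu_j)$. Put $\nu=\sum_j\nu_j$ and $f_j=(d\nu_j/d\nu)^{1/2}$. Then items $(i)$ and $(ii)$ are equivalent: \\[1mm]
$(i)$ There is a continuous conditionally positive semidefinite $F$ with $F_{j,j}=\psi_j$ for all $j$. \\[1mm]
$(ii)$ For all $j$,
\begin{equation}\label{4.3}
A_j=A_1,\quad\int(f_j-f_1)^2\,d\nu<\infty,\quad b_j-b_1-\int\tau\,(f_j^2-f_1^2)\,d\nu\in\ran A_1.
\end{equation}
If all $\psi_j$ are real-valued, the third condition follows from the second, and $F$ in $(i)$ can be chosen with real entries.
\end{theorem}
\begin{proof}
Since $f_j\leq1$ and $|\tau|\in L^2(\nu)$, the second condition in \eqref{4.3} makes the last integral converge. By \eqref{2.5}, the $j$th diagonal entry of \eqref{2.3} has the triple
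\begin{equation}\label{4.4}
\bigg(2\Re\beta_j+\int\tau\,(W_{j,j}-W_{1,1})\,d\sigma,\;A,\;W_{j,j}\sigma\bigg).
\end{equation}

Assume $(i)$ and take the admissible datum of $F$. By \eqref{4.4}, $A_j=A$, $\nu=\sigma$, and $f_j=\|W^{1/2}e_j\|$. Hence $(f_j-f_1)^2\leq(e_j-e_1,W(e_j-e_1))$, which is integrable by \eqref{2.1}. The vector in the third condition equals $2\Re(\beta_j-\beta_1)$. For real $w\in\ker A$ and all $s\in\bbR$,
\[
0\leq\gq(e_j-e_1,sw)=2s\Re(\beta_j-\beta_1)\cdot w+\gq(e_j-e_1,0).
\]
So $\Re(\beta_j-\beta_1)$ is orthogonal to $\ker A$, and $(ii)$ follows.

Assume $(ii)$. For $\lambda>0$ put $A=A_1$, $\sigma=\nu$, $W_{j,k}=f_jf_k$, and
\[
2\beta_j=b_j-\int\tau\,(f_j^2-f_1^2)\,d\nu,\quad C_{j,k}=\tfrac12[\psi_j(0)+\psi_k(0)]-\lambda(1-\delta_{j,k}).
\]
For $v\in\cZ$ one has $(v,Wv)=|\sum_jv_j(f_j-f_1)|^2$ and $(v,Cv)=\lambda\|v\|^2$. So this is a L\'evy datum, and by \eqref{4.4} it represents a function with diagonal $\psi_1,\dots,\psi_m$. Write $\beta_j-\beta_1=A\gamma_j$ with $\gamma_j\in\bbR^n$, and let $z=\sum_jv_j\gamma_j$. Then
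\[
\gq(v,w)=(w+z,A(w+z))+\lambda\|v\|^2-(z,Az)-\int(v,Wv)\,d\sigma.
\]
The last two terms are quadratic forms in $v\in\cZ$ that do not depend on $\lambda$. Hence the datum is admissible for large $\lambda$.

If the $\psi_j$ are real, then $b_j=0$ and the $\nu_j$ are symmetric. The $f_j$ can then be taken even. The integrals defining $\beta_j$ vanish, and \eqref{2.3} is real.
\end{proof}

\begin{example}\label{e4.3}
Let $0<b<a<2$. The functions $-|x|^a$ and $-|x|^a-|x|^b$ form the diagonal of a continuous conditionally positive semidefinite $F\colon\bbR^n\to\bbC^{2\times2}$ if and only if $b<a/2$.
\end{example}
\begin{proof}
The triple of $-|x|^a$ is $(0,0,c_{n,a}|y|^{-n-a}\,d^ny)$ with $c_{n,a}>0$. Near $0$, the Lebesgue density of $(f_2-f_1)^2\nu$ is therefore comparable to $|y|^{-n+a-2b}$. Away from $0$ this measure is finite.
\end{proof}

\begin{remark}\label{r4.4}
$(i)$ An inequality of Oesting, Schlather, and Friederichs \cite{OSF17}, reproved in \cite{DS21}, implies that $\sqrt{\gamma_{1,1}}-\sqrt{\gamma_{2,2}}$ is bounded for every pseudo-variogram $\gamma$. The case $b=a/2$ of Example \ref{e4.3} shows that this necessary condition is not sufficient. \\[1mm]
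$(ii)$ Conditions \eqref{4.3} are familiar from the work of Skorokhod, Kunita and Watanabe, and Newman on equivalence and singularity of the laws of L\'evy processes; see \cite{Ne72} and \cite[Sect.~33]{Sa99}. The choice $W_{j,k}=f_jf_k$ is modeled on the Hellinger integrals used there. \hfill$\diamond$
\end{remark}

We turn to the ordinary matrix product, starting with integer powers.

\begin{theorem}\label{t4.5}
Let $M$ be regular and quasi-analytic, and let $\Phi\in C(\bbR^n,\Mat)$ be of class $M$ at the origin. Then items $(i)$ and $(ii)$ are equivalent: \\[1mm]
$(i)$ For all $k\in\bbN$, $x\mapsto\Phi(x)^k$ is positive semidefinite. \\[1mm]
$(ii)$ $\Phi=U\diag(\phi_1,\dots,\phi_m)U^*$, with $U$ a constant unitary matrix and $\phi_j$ scalar positive semidefinite functions.
\end{theorem}
\begin{proof}
Item $(ii)$ implies $(i)$, since products of scalar positive semidefinite functions are positive semidefinite.

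Assume $(i)$. We use induction on $m$, the case $m=1$ being trivial. By Theorem \ref{t1.4} and uniqueness of Fourier transforms, $\Phi=\wti\mu$ with $\mu=W\sigma$, and all $\mu^{*k}$ are nonnegative. By Lemma \ref{l3.5}\,$(i)$, \eqref{3.2} holds.

If all moments $Y_\alpha$ are multiples of $I$, then all moments of $(W-m^{-1}I)\sigma$ vanish. Lemma \ref{l3.5}\,$(ii)$, applied to each entry, gives $\Phi=m^{-1}\wti\sigma I$.

Otherwise let $\Pi$ be the projection from Proposition \ref{p3.2}. All moments of $[\Pi,W]\sigma$ vanish, so $[\Pi,W]=0$ $\sigma$-a.e.\ by Lemma \ref{l3.5}\,$(ii)$. Hence $\Pi$ commutes with every $\Phi(x)$. The restrictions of $\Phi$ to $\ran\Pi$ and $\ker\Pi$ are continuous, of class $M$ at the origin, and satisfy $(i)$. The induction hypothesis applies to both.
\end{proof}

\begin{theorem}\label{t4.6}
Let $M$ be regular and quasi-analytic, and let $F\in C(\bbR^n,\Mat)$ be of class $M$ at the origin. Then items $(i)$ and $(ii)$ are equivalent: \\[1mm]
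$(i)$ For all $t>0$, the ordinary exponential $\exp(tF)$ is positive semidefinite. \\[1mm]
$(ii)$ $F=U\diag(\psi_1,\dots,\psi_m)U^*$, with $U$ a constant unitary matrix and $\psi_j$ scalar conditionally positive semidefinite functions. \\[1mm]
If $M$ is regular but {\bf not} quasi-analytic, then for all $m\geq2$ and $n\geq1$ the implication from $(i)$ to $(ii)$ fails, both here and in Theorem \ref{t4.5}.
\end{theorem}
\begin{proof}
Item $(ii)$ implies $(i)$ by Theorem \ref{t1.2}.

For the converse we first check that $\exp(tF)$ is of class $M$ at the origin. For $G$ smooth near $0$ and $\rho>0$, put
\[
\|G\|_\rho=\sum_\alpha\frac{\|\partial^\alpha G(0)\|}{\alpha!}\,\frac{\rho^{|\alpha|}}{\kappa_{|\alpha|}}.
\]
Since $\alpha!\leq|\alpha|!$ and $\sum_{|\alpha|=p}p!/\alpha!=n^p$, the function $G$ is of class $M$ at the origin if and only if $\|G\|_\rho<\infty$ for some $\rho$. Leibniz's rule and \eqref{3.11} give $\|G_1G_2\|_\rho\leq\|G_1\|_\rho\|G_2\|_\rho$. The exponential series converges near $0$ together with all its derivatives, so $\|\exp(tF)\|_\rho\leq\exp(t\|F\|_\rho)$.

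Now assume $(i)$. For each $t>0$, Theorem \ref{t4.5} applies to $\Phi=\exp(tF)$, because $\Phi^k=\exp(ktF)$. Hence
\[
[F(x),F(x')]=\lim_{t\downarrow0}t^{-2}\big[\exp(tF(x)),\exp(tF(x'))\big]=0,\quad x,x'\in\bbR^n.
\]
Differentiating $\exp(tF(-x))=\exp(tF(x))^*$ at $t=0$ gives $F(-x)=F(x)^*$. So the values of $F$ are commuting normal matrices, and one unitary matrix $U$ diagonalizes them all. Let $\psi_j$ be the diagonal entries of $U^*FU$. Then $e^{t\psi_j}=(Ue_j,\exp(tF)Ue_j)$ is positive semidefinite for all $t>0$, and Theorem \ref{t1.2} gives $(ii)$.

The final assertion is proved in Appendix \ref{sA}.
\end{proof}

\begin{remark}\label{r4.7}
$(i)$ The choice $M_p=p!$ covers every continuous $F$ that is real analytic near $0$. For $M_p=p!\prod_{j=1}^p(\ln(e+j))^\gamma$, $\gamma\geq0$, and $m\geq2$, rigidity holds exactly when $\gamma\leq1$. It fails in each Gevrey class $M_p=(p!)^s$, $s>1$, and hence for $C^\infty$ functions. \\[1mm]
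$(ii)$ We do not classify the functions satisfying Theorem \ref{t4.6}\,$(i)$ outside the quasi-analytic classes. \hfill$\diamond$
\end{remark}

\appendix
\section{A Counterexample in Every Non-Quasi-Analytic Class}\label{sA}

Here we prove the last assertion of Theorem \ref{t4.6}. Let $m\geq2$, and let $M$ be regular but not quasi-analytic.

By Theorem \ref{t3.4} there is a nonzero $f\in C\{M\}$ of compact support. The function $g(s)=\int_\bbR f(s+s')\ol{f(s')}\,ds'$ is positive semidefinite, has compact support, lies in $C\{M\}$, and satisfies $g(0)>0$. Put $\phi(x)=\prod_{l=1}^ng(x_l)$. Then $\phi$ is positive semidefinite and is supported in some ball $\{|x|\leq\rho\}$. By \eqref{3.11}, there is a $D$ with
\begin{equation}\label{A.1}
\|\partial^\alpha\phi\|_\infty\leq D^{|\alpha|+1}M_{|\alpha|}\quad\text{for all }\alpha.
\end{equation}

We now use the delay construction of multivariate geostatistics (see \cite{Wa03}), with delays large enough to separate supports. Fix $\xi\in\bbR^n$ with $|\xi|>2\rho$, let $\xi_j=2^j\xi$, and define
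\begin{equation}
F(x)_{j,k}=\phi(x+\xi_j-\xi_k),\quad1\leq j,k\leq m.
\end{equation}
By \eqref{A.1}, $F$ is of class $M$ at the origin, and the same bounds hold on all of $\bbR^n$. It is positive semidefinite because
\[
F(x_p-x_q)_{j,k}=\phi\big((x_p+\xi_j)-(x_q+\xi_k)\big).
\]

Write $F=\phi I+H$, where $H$ is the off-diagonal part. The integers $2^j-2^k$, $j\neq k$, are nonzero and distinct. So $\phi$ and the functions $H_{j,k}$, $j\neq k$, have pairwise disjoint supports. It follows that $\phi H=0$ and $H^2=0$, and therefore
\begin{equation}
F^k=\phi^kI,\quad k\geq2,\qquad\exp(tF)=tF+\bigg(1+\sum_{k\geq2}\frac{t^k\phi^k}{k!}\bigg)I.
\end{equation}
Thus all powers $F^k$ and all exponentials $\exp(tF)$, $t>0$, are positive semidefinite.

On the other hand, $F(\xi_k-\xi_j)=\phi(0)\,e_je_k^*$ for $j\neq k$. These matrices are nonzero and nilpotent, so none of them is diagonalizable, and together they generate the algebra $\Mat$.

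\end{document}
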